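\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SP}{\operatorname{SP}}
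\newcommand{\ESP}{\operatorname{ESP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The optimal constant for restricted tangent bundles of free rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety of dimension $n$. For $n \leq 5$, Lehmann and Riedl found an integer $k$ such that gluing $k$ members of a family of free rational curves gives a curve on which $T_X$ splits exactly as its Harder-Narasimhan filtration predicts. We show that in every dimension the integers with this property are precisely the multiples of $\lcm(1,\ldots,n)$. When $n \geq 11$ no gluing is needed: it is enough that the class of the curve be divisible by this number in a topological sense. We also determine which $k$ work for a given family, once $k$ exceeds an explicit polynomial in $n$.
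\end{abstract}

\maketitle

\section{Introduction}

Suppose that $C$ is a general member of a family of free rational curves on a smooth complex projective variety $X$. The splitting type of $T_X|_C$ measures how freely $C$ moves; for example, its smallest summand tells us at how many points of $\PP^1$ we can prescribe general values for the map. This splitting type has been studied for projective spaces \cite{Ramella}, Grassmannians \cite{Mandal}, general Fano hypersurfaces \cite{Ran}, \cite{Mioranci}, and blow-ups of projective space \cite{CelaLian}. For an arbitrary $X$, Lehmann and Riedl \cite{LR} showed that it is approximated by the Harder-Narasimhan slopes of $T_X$. We determine how much divisibility is needed to make the approximation exact.

We use the notation of \cite{LR}. Thus $\Rat(X) \subset \overline{M}_{0,0}(X)$ is the closure of the locus of free rational curves, and $\Rat_{conn}(X)$ is the union of those irreducible components whose normalized universal family maps to $X$ with connected fibers. Given any irreducible component $M$ of $\Rat(X)$, we take the Stein factorization of this map and resolve singularities. We obtain a generically finite morphism $\psi: Y \to X$ and a component $N$ of $\Rat_{conn}(Y)$ parametrizing lifts of the curves of $M$. We call $(Y,N)$ the \emph{Stein model} of $M$.

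\begin{definition}[\cite{LR}]
Let $X$ have dimension $n$, let $C$ be a general curve of $M$, and let $C'$ be a general curve of $N$. Let $a_1 \geq \ldots \geq a_n$ be the degrees of the summands of $T_X|_C$ and let $\mu$ be their average. Let $b_1 \geq \ldots \geq b_n$ be the Harder-Narasimhan slopes of $T_Y$ with respect to $C'$, each repeated according to the rank of its graded piece. The \emph{slope panel} and the \emph{expected slope panel} are
\begin{equation*}
\SP(C) = (a_1/\mu,\ldots,a_n/\mu), \qquad \ESP(C) = (b_1/\mu,\ldots,b_n/\mu).
\end{equation*}
\end{definition}

Gluing $k$ general curves of $N$ at a general point of $Y$ and smoothing gives a component $N^{(k)}$ of $\Rat_{conn}(Y)$. We write $M^{(k)}$ for the component of $\Rat(X)$ that it dominates. By \cite[Theorem 1.4]{LR}, for each $n \leq 5$ there is a constant $k(n)$ such that $\SP = \ESP$ for the general curve of every $M^{(k(n))}$. Our first theorem finds all such constants in all dimensions. Set
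\begin{equation*}
L(n) = \lcm(1,2,\ldots,n), \qquad \tau(n) = \tfrac{1}{2}(n^2+n-1)(n^2+n-6).
\end{equation*}

\begin{theorem} \label{theo:main1}
For positive integers $n$ and $k$ the following are equivalent.
\begin{enumerate}
\item For every smooth projective variety $X$ of dimension $n$ and every irreducible component $M$ of $\Rat(X)$, a general curve $C$ of $M^{(k)}$ has $\SP(C) = \ESP(C)$.
\item $k$ is a multiple of $L(n)$.
\end{enumerate}
\end{theorem}

To apply this theorem to a given component, one must first know that its curves break into $k$ free curves from a single family. We can replace this hypothesis by a topological one.

\begin{definition}
A component $M$ of $\Rat(X)$ with Stein model $(Y,N)$ is \emph{$k$-divisible} if, for every Zariski open $Y^\circ \subset Y$ containing a general curve $C'$ of $N$, the class of $C'$ in $\pi_2(Y^\circ)$ is a multiple of $k$.
\end{definition}

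\begin{remark} \label{rema:homology}
The components $N^{(k)}$ are $k$-divisible (Lemma \ref{lemm:gluedclass}), but a $k$-divisible component need not arise by gluing (Remark \ref{rema:notglued}). Suppose that $C'$ meets every divisor of $Y$, as happens when its class is in the interior of the nef cone. Then $Y$ is rationally connected, hence simply connected, and $Y \setminus Y^\circ$ has codimension $\geq 2$. So in this case the condition just says that $[C'] \in kH_2(Y,\ZZ)$.
\end{remark}

\begin{theorem} \label{theo:main2}
Let $X$ be a smooth projective variety of dimension $n$ and let $C$ be a general curve of an irreducible component $M$ of $\Rat(X)$.
\begin{enumerate}
\item If $n \geq 11$ and $M$ is $L(n)$-divisible, then $\SP(C) = \ESP(C)$.
\item For any $n$, the same conclusion holds if $M$ is $k$-divisible for some multiple $k$ of $L(n)$ with $k > \tau(n)$.
\end{enumerate}
\end{theorem}

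The constant in (1) is again optimal (Example \ref{exam:products}). For an individual family much less divisibility is usually needed, and the exact amount is given by a single integer.

\begin{theorem} \label{theo:main3}
Let $X$ be a smooth projective variety of dimension $n$ and let $M$ be an irreducible component of $\Rat(X)$ with Stein model $(Y,N)$. Let $d$ be the greatest common divisor of the degrees of the divisors of $Y$ on the curves of $N$. There is a positive integer $p$ with the following properties.
\begin{enumerate}
\item If a general curve of $M^{(k)}$ has $\SP = \ESP$, then $p$ divides $k$. The converse holds whenever $kd > \tau(n)$.
\item $p$ is the order of a permutation of $n$ letters.
\end{enumerate}
The order of every permutation of $n$ letters arises in this way from a Fano variety.
\end{theorem}

The integer $p$ is the order of a topological obstruction. In Picard rank $1$ this obstruction settles the question for all components of $\Rat_{conn}(X)$ above an explicit degree.

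\begin{corollary} \label{coro:rankone}
Let $X$ be a smooth Fano variety of dimension $n$ and Picard rank $1$. There is a subgroup $\Lambda \subset H_2(X,\ZZ)$ containing $L(n)H_2(X,\ZZ)$ with the following property. If $C$ is general in any component of $\Rat_{conn}(X)$ and has degree $> \tau(n)$ against the ample generator, then $\SP(C) = \ESP(C)$ if and only if $[C] \in \Lambda$.
\end{corollary}

\begin{remark}
We do not know whether Theorem \ref{theo:main2}.(1) holds for $3 \leq n \leq 10$. In these dimensions we reach the constant $L(n)$ only for glued components. We also make no claim that $\tau(n)$ is sharp.
\end{remark}

\subsection{Other sheaves}

Theorem \ref{theo:main2}.(2) has a version for any torsion-free sheaf, with a threshold depending on the rank and on $\dim X$ (Theorem \ref{theo:threshold}). For glued curves and sheaves of rank $\leq 5$, the constant of \cite[Theorem 1.9]{LR} does not depend on $\dim X$. Divisible components behave differently, already in rank $3$.

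\begin{theorem} \label{theo:counterexample}
For every $k$ there exist a smooth projective variety $X$, a $k$-divisible component of $\Rat_{conn}(X)$ with general curve $C$, and a torsion-free sheaf $\cE$ which is semistable with respect to $C$ and satisfies $\cE|_C \cong \OO(a+1) \oplus \OO(a) \oplus \OO(a-1)$ for some $a$.
\end{theorem}

\subsection{The Atiyah sequence and parity}

The proofs have two ingredients. The first is to apply the Grauert-Mulich theorem (\cite{GM}, \cite[Proposition 3.1]{PRT}) to the positive part of the Atiyah algebroid of a stable bundle, in place of the bundle itself. This positive part cuts out a bundle of reductive Lie algebras, which plays the role of the holonomy group of Balaji and Koll\'ar \cite{BK}. Harder-Narasimhan filtrations of sheaves of first order operators were used on Fano varieties by Ran and Clemens \cite{RC}, and Landesman and Litt \cite{LL} use Atiyah bundles to control the stability of general isomonodromic deformations. This ingredient suffices in dimension $\geq 11$.

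The second ingredient is that the generic curve of $N^{(2)}$ is a conic without a rational point. (For the role of this conic in the birational geometry of spaces of stable maps to projective space, see \cite{Iyer}.) This rules out many splitting types and roughly halves the Grauert-Mulich bound. Together with a special case of the degree bound of \cite[Section 4]{LR} it gives the optimal constant in the remaining dimensions.

\section{Preliminaries} \label{sect:prelim}

We work over $\mathbb{C}$. Until the end of Section \ref{sect:middle}, $X$ is a smooth projective variety of dimension $n$, $M$ is an irreducible component of $\Rat_{conn}(X)$, and $C$ is a general curve of $M$. We write $\cE|_C$ for the pullback of $\cE$ to $\PP^1$. Its \emph{type} is the list of the degrees of its summands up to adding a constant, with exponents denoting multiplicities. We let $d(M)$ be the greatest common divisor of the numbers $D \cdot C$ as $D$ varies over the divisors on $X$.

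\subsection{Families of rational curves}

We let $H$ denote a dense $\PGL_2$-invariant open set of free maps in the component of $\Mor(\PP^1,X)$ corresponding to $M$, and we shrink $H$ as needed. Since $M$ lies in $\Rat_{conn}(X)$, the variety $H_x = \{ f \in H \mid f(0) = x\}$ is irreducible for general $x \in X$.

The component $M^{(k)}$ is well defined and lies in $\Rat_{conn}(X)$ by \cite[Lemma 3.2 and Definition 7.7]{LR}. A genus $0$ stable map with free components is a smooth point of the stack of stable maps, and its nodes can be smoothed independently while fixing the image of one point. Hence $(M^{(a)})^{(b)} = M^{(ab)}$.

We call a Zariski open set $X^\circ \subset X$ \emph{admissible} if it contains the general curve of $M$. A general free curve misses any given closed set of codimension $\geq 2$ \cite[II.3.7]{Kollar}. So $X^\circ$ is admissible exactly when every divisor in its complement has degree $0$ on $C$. For general $x$ the maps in $H_x$ with image in $X^\circ$ form a connected family, so they define a class $[M] \in \pi_2(X^\circ,x)$.

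\begin{lemma} \label{lemm:gluedclass}
The components $M$ and $M^{(k)}$ have the same admissible open sets, and $[M^{(k)}] = k[M]$ in each $\pi_2(X^\circ,x)$. In particular $d(M^{(k)}) = kd(M)$.
\end{lemma}

\begin{proof}
The first claim holds because the numerical classes are proportional. A small smoothing of a union of $k$ spheres through $x$ in $X^\circ$ is homotopic in $X^\circ$ to their sum.
\end{proof}

\subsection{Stability}

By a \emph{bundle} we will mean a vector bundle on an admissible open set, and we allow ourselves to pass to smaller admissible sets. Its degree is its degree on $C$, which is a multiple of $d(M)$. Every torsion-free sheaf on $X$ gives a bundle, every bundle arises in this way, and subbundles correspond to saturated subsheaves. So stability for bundles is stability with respect to the movable class $[C]$, and it is the same for $M$ and $M^{(k)}$.

We use two results from \cite[Sections 2 and 4]{GKP}. First, every bundle has a Harder-Narasimhan filtration, which can be refined so that the graded pieces are stable of the same slopes. We call these pieces the \emph{stable factors}. Second, tensor products of semistable bundles are semistable.

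\begin{lemma} \label{lemm:constantrank}
A morphism between semistable bundles of the same slope $\mu$ has constant rank on an admissible open set. Its kernel, image, and cokernel are zero or semistable of slope $\mu$.
\end{lemma}

\begin{proof}
The map from the coimage to the saturation of the image is generically an isomorphism. Its source has slope $\geq \mu$ and its target has slope $\leq \mu$. Thus both have slope $\mu$ and the determinant vanishes nowhere on $C$. The claims follow.
\end{proof}

We say that $\cE$ has the \emph{expected splitting} on $M$ if the degrees of the summands of $\cE|_C$ are the Harder-Narasimhan slopes of $\cE$, counted with multiplicity.

\begin{lemma} \label{lemm:expected}
The following are equivalent: (1) $\cE$ has the expected splitting; (2) the Harder-Narasimhan filtration of $\cE|_C$ is the restriction of a filtration of $\cE$ by subbundles; (3) every stable factor of $\cE$ is semistable on $C$.
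\end{lemma}

\begin{proof}
Assume (1). The maximal destabilizing subbundle of $\cE$ restricts to a subbundle with the rank and degree of the maximal destabilizing subbundle of $\cE|_C$, so the two agree. We get (2) by induction on the rank. Assume (2). The graded pieces are semistable on $C$ and hence semistable, so the given filtration is the Harder-Narasimhan filtration of $\cE$. Now (2) $\Rightarrow$ (3) $\Rightarrow$ (1) because the semistable bundles of a given slope on $\PP^1$ form an abelian category closed under extensions.
\end{proof}

\section{Grauert-Mulich and parity}

\subsection{Second fundamental forms}

We recall the proof of the Grauert-Mulich theorem, since we need the maps that appear in it. Let $e: H \times \PP^1 \to X$ be the evaluation map. The induced map $H \times \PP^1 \to X \times \PP^1$ is smooth, and we let $\cT$ be its relative tangent bundle. The restriction of $\cT$ to $\{f\} \times \PP^1$ is the kernel of $H^0(f^*T_X) \otimes \OO \to f^*T_X$, which is a sum of copies of $\OO(-1)$.

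For any bundle $\cE$ the pullback $e^*\cE$ has a canonical flat connection $\nabla$ along $\cT$. Suppose that a $\PGL_2$-invariant subbundle of $e^*\cE$ is preserved by $\nabla$. Its fiber at $(f,0)$ is then a subspace of $\cE_x$ which is independent of $f \in H_x$, because $H_x$ is irreducible. Thus the subbundle \emph{descends}: it is the pullback of a subbundle of $\cE$.

After shrinking $H$ the splitting type of $f^*\cE$ is constant. Let $F^i \subset e^*\cE$ be the subbundle spanned on each curve by the summands of degree $\geq i$, and set $\gr_i = F^i/F^{i+1}$. The $\OO$-linear map $\cT \otimes F^i \to e^*\cE/F^{i-1}$ induced by $\nabla$ is zero, since on each curve the source has summands of degree $\geq i-1$ and the target has summands of degree $\leq i-2$. So $\nabla$ takes $F^i$ into $F^{i-1}$ and induces maps
\begin{equation*}
\theta_i: \cT \to \Hom(\gr_i,\gr_{i-1}), \qquad \theta = (\theta_i)_i.
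\end{equation*}
As for a variation of Hodge structure, flatness gives
\begin{equation} \label{eq:commute}
\theta_i(v)\theta_{i+1}(w) = \theta_i(w)\theta_{i+1}(v).
\end{equation}
We write $\rk \theta_i$ and $\rk \theta$ for the generic ranks of these maps out of $\cT$. On each curve $\theta_i$ is a map between sums of copies of $\OO(-1)$. It is therefore given by a constant matrix, and on a general curve its image is $\OO(-1)^{\rk \theta_i}$.

\begin{lemma} \label{lemm:gm}
The subbundle $F^i$ descends if and only if $\theta_i = 0$. In particular $\cE$ has the expected splitting if and only if $\theta = 0$.
\end{lemma}

\begin{proof}
The vanishing of $\theta_i$ says that $\nabla$ preserves $F^i$. For the second claim use Lemma \ref{lemm:expected}.
\end{proof}

\begin{lemma} \label{lemm:rankone}
Let $S' \subset S$ be subbundles of $e^*\cE$ such that $S/S'$ is a line bundle and $\nabla$ takes $S'$ into $S$. If the induced maps
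\begin{equation*}
\alpha: \cT \to \Hom(S',S/S'), \qquad \beta: \cT \to \Hom(S/S',e^*\cE/S)
\end{equation*}
are both nonzero, then both have rank $1$.
\end{lemma}

\begin{proof}
Flatness gives $\beta(v)\alpha(w) = \beta(w)\alpha(v)$. At a general point choose $v$ with $\alpha(v) \neq 0$ and $\beta(v) \neq 0$. Since $S/S'$ is a line, the identity is an equality of pure tensors. It shows that every $\alpha(w)$ is a multiple of $\alpha(v)$ and every $\beta(w)$ is a multiple of $\beta(v)$.
\end{proof}

\subsection{Even families}

We call $M$ \emph{even} if $M = M_0^{(2)}$ for a component $M_0$ of $\Rat_{conn}(X)$. For example, $M^{(k)}$ is even for every even $k$.

\begin{proposition} \label{prop:parity}
If $M$ is even, then every $\PGL_2$-equivariant vector bundle on $H \times \PP^1$ has even degree on the curves $\{f\} \times \PP^1$.
\end{proposition}

\begin{proof}
By taking determinants we reduce to a line bundle. Let $\mathcal{M}$ be the stack of genus $0$ stable maps $g$ in the component $M$ with $H^1(g^*T_X) = 0$. It is smooth over the stack of prestable curves, so its universal curve $\mathcal{C}$ is a smooth Deligne-Mumford stack. Our line bundle lives on the open substack $[(H \times \PP^1)/\PGL_2]$ of $\mathcal{C}$, and by smoothness it extends to $\mathcal{C}$.

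Take a general map $f_0$ in the family $M_0$ and glue two copies of $f_0$ at $0$. Since the maps of $M_0$ through $f_0(0)$ form an irreducible family, this is a point of $\mathcal{M}$. It has an automorphism exchanging the two components. The extended line bundle therefore has the same degree on both components, and its total degree is even.
\end{proof}

\begin{corollary} \label{coro:even}
Suppose that $M$ is even and let $\cE$ be a bundle.
\begin{enumerate}
\item If $i$ is odd then $\gr_i$ has even rank.
\item Every $\rk \theta_i$ is even.
\item If $\theta_i$ and $\theta_{i+1}$ are nonzero then $\gr_i$ has rank $\geq 2$.
\item If $\cE$ is semistable, then every integer strictly between the smallest and largest degrees in $\cE|_C$ occurs at least twice.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) and (2) apply Proposition \ref{prop:parity} to $\gr_i$ and to the image of $\theta_i$. If $\gr_i$ had rank $1$ in (3), then Lemma \ref{lemm:rankone} for $F^{i+1} \subset F^i$ would give $\rk \theta_i = 1$, contrary to (2). If $\cE$ is semistable then no nonzero proper $F^i$ descends, so (4) follows from (3) and Lemma \ref{lemm:gm}.
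\end{proof}

\begin{lemma} \label{lemm:types}
Suppose that $M$ is even and that $\cE$ is semistable of rank $\leq 8$ and integral slope. If $\cE|_C$ is not semistable, then its type is $(1^a,0^b,(-1)^a)$ with $a \geq 1$ and $b \geq 2$, or $(2,1^2,0^2,(-1)^2,-2)$.
\end{lemma}

\begin{proof}
Normalize the degrees to have sum $0$, so that both signs occur, and apply Corollary \ref{coro:even}.(4). If both $2$ and $-2$ occur, the rank is at least $8$, with equality only for the second type. If $2$ occurs and $-2$ does not, then the positive degrees add up to at least $4$, so $-1$ occurs at least four times and the rank is at least $9$. The case with the signs reversed is the same, and only the first type remains.
\end{proof}

\section{The Atiyah sequence}

For a bundle $\cE$ let $\fg = \End(\cE)/\OO$, which we identify with the traceless endomorphisms. Let $\cA$ be the sheaf of first order differential operators on $\cE$ with scalar symbol, modulo $\OO$. It carries a Lie bracket and fits in the Atiyah sequence \cite{Atiyah}
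\begin{equation} \label{eq:atiyah}
0 \to \fg \to \cA \to T_X \to 0.
\end{equation}
For $f \in H$ the connecting map $H^0(f^*T_X) \to H^1(f^*\fg) = H^1(\End f^*\cE)$ sends a first order deformation of $f$ to the induced deformation of $f^*\cE$. Likewise, if $f(0) = x$ and we twist down by the point $0$, the connecting map
\begin{equation*}
\delta: H^0(f^*T_X(-1)) \to H^1(f^*\fg(-1))
\end{equation*}
sends a tangent vector of $H_x$ to the induced deformation of $f^*\cE$ together with the identification of its fiber at $0$ with $\cE_x$. The source of $\delta$ is the fiber of $\cT$ at $(f,0)$.

\begin{lemma} \label{lemm:connecting}
For a general $f \in H$ the following hold.
\begin{enumerate}
\item The connecting map $H^0(f^*T_X) \to H^1(f^*\fg)$ is zero.
\item $\delta(v) = 0$ if and only if $\theta(v) = 0$.
\item The number of negative summands of $f^*\cA$ is the number of negative summands of $f^*\fg$ minus $\rk \theta$.
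\end{enumerate}
\end{lemma}

\begin{proof}
Locally over $H$ the bundle $\gr_i$ is a sum of copies of $\OO(i)$ and the filtration $F$ splits. So the family $e^*\cE$ is locally constant over $H$, which proves (1).

For (2), trivialize the deformation of $f^*\cE$ in the direction $v$. The identification of the fiber at $0$ with $\cE_x$ becomes $1 + \epsilon \xi$ for some $\xi \in \End(\cE_x)$. We have $\delta(v) = 0$ exactly when $\xi$ is the value at $0$ of a global endomorphism of $f^*\cE$. These values are the endomorphisms preserving the flag $F$ in $\cE_x$. So $\delta(v) = 0$ exactly when this flag is constant to first order, that is, when $\theta(v) = 0$.

A vector bundle $V$ on $\PP^1$ has $h^1(V(-1)) - h^1(V)$ negative summands. Since $f$ is free, (1) and (2) give $h^1(f^*\cA) = h^1(f^*\fg)$ and $h^1(f^*\cA(-1)) = h^1(f^*\fg(-1)) - \rk \theta$. This proves (3).
\end{proof}

\subsection{The positive part}

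In this subsection and the next we assume that $\cE$ is stable. Then $\fg$ is semistable of degree $0$. All Harder-Narasimhan slopes of $T_X$ are non-negative because $C$ is free, so the same is true of $\cA$. Let $\cA^+ \subset \cA$ and $T^+ \subset T_X$ be the terms of the Harder-Narasimhan filtrations which collect the positive slopes, and set $\fh = \fg \cap \cA^+$.

\begin{proposition} \label{prop:holonomy}
On an admissible open set the following hold.
\begin{enumerate}
\item $\fh$ is zero or a semistable subbundle of $\fg$ of degree $0$, and \eqref{eq:atiyah} restricts to an exact sequence $0 \to \fh \to \cA^+ \to T^+ \to 0$.
\item $\fh$ is a bundle of Lie subalgebras of $\fg$. We have $\fh = \fr \oplus \fs$, where $\fr$ and $\fs$ have degree $0$, the fibers of $\fs$ are semisimple, and the fibers of $\fr$ are central and diagonalizable.
\item $\fr|_C$ is trivial.
\end{enumerate}
\end{proposition}

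\begin{proof}
Apply Lemma \ref{lemm:constantrank} to $\fg \to \cA/\cA^+$. The kernel is $\fh$ and the cokernel is the quotient of $T_X$ by the image of $\cA^+$, so both are zero or semistable of degree $0$. In particular this image contains $T^+$. It is also contained in $T^+$ since the slopes of $\cA^+$ are positive. This proves (1).

We now use Miyaoka's integrability argument \cite{Miyaoka}. The bracket induces an $\OO$-linear map $\cA^+ \otimes \cA^+ \to \cA/\cA^+$. The slopes of the source are positive, so the map is zero. Hence $\fh$ is closed under commutators.

Let $\fs$ be the image of the bracket $\fh \otimes \fh \to \fh$, and let $\fr$ be the kernel of the map $\fh \to \fs^\vee$ given by the Killing form of $\fh$. Let $\mathcal{R} \subset \End(\cE)$ be the unital associative algebra generated by $\fr$; it is the image of a finite sum of tensor powers of $\fr$. Let $\mathcal{N}$ be the kernel of the map $\mathcal{R} \to \mathcal{R}^\vee$ given by the trace form. By Lemma \ref{lemm:constantrank} each of these is zero or semistable of degree $0$, and their formation commutes with passing to fibers. So for every $x$ in an admissible open set, $\fr_x$ is the solvable radical of $\fh_x$ and $\mathcal{N}_x$ is the Jacobson radical of $\mathcal{R}_x$.

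The image of $\mathcal{N} \otimes \cE \to \cE$ is a proper subbundle because $\mathcal{N}_x$ is nilpotent. If it were nonzero it would have the same slope as $\cE$. Since $\cE$ is stable we get $\mathcal{N} = 0$. Thus $\mathcal{R}_x$ is semisimple. It is also triangularizable by Lie's theorem, so it is diagonalizable. The elements of $[\fh_x,\fr_x] \subset \fr_x$ act nilpotently in every representation of $\fh_x$ \cite[I.5.3]{Bourbaki}, so they vanish. This proves (2).

If $\fr|_C$ were not trivial, it would have a nonzero section vanishing at some point. This section is an endomorphism of $\cE|_C$ with constant characteristic polynomial, so it is nilpotent everywhere. This contradicts (2).
\end{proof}

\subsection{A topological obstruction}

Semisimple Lie algebras are rigid, so $\fs$ is associated to a principal $\Aut(\fs_x)$-bundle on an admissible open set $X^\circ$. Let $G$ be the identity component of $\Aut(\fs_x)$, which is the adjoint group of $\fs_x$. The homotopy sequence of the principal bundle gives a homomorphism
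\begin{equation*}
\partial: \pi_2(X^\circ,x) \to \pi_1(G).
\end{equation*}
It depends on $M$ only through the ray spanned by $[C]$. The class $\partial [M]$ is the topological type of the induced $G$-bundle on $\PP^1$.

\begin{proposition} \label{prop:criterion}
Let $\cE$ be stable. If $\cE|_C$ is semistable then $\partial[M] = 0$. Conversely, if $\partial[M] = 0$ and $H^1(\cA^+|_C) = 0$ then $\cE|_C$ is semistable.
\end{proposition}

\begin{proof}
By \cite{Grothendieck} the $G$-bundle on $\PP^1$ is induced from $\OO(1)$ by a cocharacter $\lambda$ of a maximal torus. Thus $\fs|_C$ is the sum of a trivial bundle and the line bundles $\OO(\langle \beta,\lambda \rangle)$ for the roots $\beta$, and $\partial[M] = 0$ if and only if $\lambda$ is in the coroot lattice. If $\cE|_C$ is semistable then $\fg|_C$ is trivial. So is its degree $0$ subbundle $\fs|_C$, and therefore $\lambda = 0$.

Now assume $H^1(\cA^+|_C) = 0$. Then the connecting map $H^0(T^+|_C) \to H^1(\fh|_C)$ is surjective, so $H^1(\fh|_C) \to H^1(\fg|_C)$ is zero by Lemma \ref{lemm:connecting}.(1). The trace form is nondegenerate on $\fs$, so $\fs$ is a direct summand of $\fg$. We conclude that $H^1(\fs|_C) = 0$. In other words $|\langle \beta,\lambda \rangle| \leq 1$ for every root $\beta$.

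Assume also that $\partial[M] = 0$. If $\lambda \neq 0$, write $\lambda = \beta_1^\vee + \ldots + \beta_m^\vee$ as a sum of as few coroots as possible. Then $\langle \beta_1,\beta_j^\vee \rangle \geq 0$ for all $j$, since otherwise $\beta_1^\vee + \beta_j^\vee$ would be a coroot or zero. This gives $\langle \beta_1,\lambda \rangle \geq 2$, a contradiction. So $\lambda = 0$, and $\fh|_C$ is trivial by Proposition \ref{prop:holonomy}.

Finally, $(T_X/T^+)|_C$ is globally generated of degree $0$, hence trivial. So $H^0(T_X|_C(-1)) = H^0(T^+|_C(-1))$, and $\delta$ factors through $H^1(\fh|_C(-1)) = 0$. Lemma \ref{lemm:connecting}.(2) gives $\theta = 0$, and $\cE|_C$ is semistable by Lemma \ref{lemm:gm}.
\end{proof}

\subsection{A uniform threshold}

Now let $\cE$ be any bundle of rank $r$. Taking the product of the homomorphisms above over the stable factors of $\cE$, we get a homomorphism $\partial_{\cE}: \pi_2(X^\circ,x) \to \Pi_{\cE}$ to a finite abelian group.

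\begin{lemma} \label{lemm:order}
The order of any element of $\Pi_{\cE}$ is the order of a permutation of $r$ letters. In particular $L(r)\Pi_{\cE} = 0$.
\end{lemma}

\begin{proof}
We have $\Pi_{\cE} = \prod \pi_1(G_i)$, where the $G_i$ are simple adjoint groups and the sum of their Lie algebras has a faithful representation of dimension $r$. Let $r_i \geq 2$ be the least dimension of a nontrivial representation of the $i$th Lie algebra. Each irreducible summand of our representation is a tensor product, so its dimension is at least the sum of the $r_i$ over the factors that act nontrivially. Hence $\sum r_i \leq r$. For $G_i = \PGL_m$ we have $|\pi_1(G_i)| = m = r_i$, and in all other cases $|\pi_1(G_i)| \leq 4 \leq r_i$. So the order of an element is the least common multiple of positive integers with sum at most $r$.
\end{proof}

The following construction will also be used in Section \ref{sect:middle}.

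\begin{lemma} \label{lemm:quotient}
Suppose that a stable bundle has $H^1(\cA^+|_C) \neq 0$. Then $\cA^+$ has a quotient bundle $\cQ$ such that:
\begin{enumerate}
\item $\deg \cQ$ is a positive multiple of $d(M)$;
\item $\cQ|_C$ has the same negative summands as $\cA^+|_C$, including one of degree $\leq -2$;
\item every integer strictly between the smallest and largest degrees in $\cQ|_C$ occurs, and it occurs at least twice if $M$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the filtration $F$ and the maps $\theta_i$ of the bundle $\cA^+$. Let $m \leq -2$ be the smallest degree in $\cA^+|_C$ and let $t > m$ be the least integer with $\theta_t = 0$. Then $F^t$ descends, and we let $\cQ$ be the quotient by it. The summands of $\cQ|_C$ are those of $\cA^+|_C$ of degree $< t$. The slopes of $\cA^+$ are positive, which gives (1). It follows that $t > 0$, which gives (2). Since $\theta_i \neq 0$ for $m < i < t$, all the degrees $m,\ldots,t-1$ occur, and Corollary \ref{coro:even}.(3) completes the proof of (3).
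\end{proof}

\begin{theorem} \label{theo:threshold}
Let $\cE$ be a bundle of rank $r$. If $\cE$ has the expected splitting on $M$ then $\partial_{\cE}[M] = 0$. The converse holds if
\begin{equation*}
d(M) > \tfrac{1}{2}(n+r^2-1)(n+r^2-6).
\end{equation*}
\end{theorem}

\begin{proof}
By Lemma \ref{lemm:expected} and Proposition \ref{prop:criterion}, it suffices to show that the inequality forces $H^1(\cA^+|_C) = 0$ for each stable factor. If not, take $\cQ$ as in Lemma \ref{lemm:quotient}. Its rank $q$ is at most $n + r^2 - 1$. The $j$th smallest degree in $\cQ|_C$ is at most $j-3$, so
\begin{equation*}
0 < d(M) \leq \deg \cQ \leq \sum_{j=1}^q (j-3) = \tfrac{1}{2}q(q-5).
\end{equation*}
Thus $q \geq 6$, and the right side is increasing in this range. This contradicts the hypothesis.
\end{proof}

\section{Bundles of low rank}

The threshold in Theorem \ref{theo:threshold} is too large to prove Theorem \ref{theo:main1} in small dimensions. In this section we treat bundles of rank at most $6$ directly. For $f \in H_x$ we write $F^i(f) \subset \cE_x$ for the fiber of $F^i$ at $(f,0)$. As in \cite[Section 5]{LR}, the plan is to glue two curves whose flags are transverse. The next lemma is essentially a special case of the degree bound in \cite[Section 4]{LR}; we include a short proof.

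\begin{lemma} \label{lemm:gluing}
Let $\cE$ be a bundle of slope $\mu \in \frac{1}{2}\ZZ$ and suppose that the largest degree $t$ in $\cE|_C$ is at most $\mu + 1$. Assume that $F^t(f_1) \cap F^{2\mu+1-t}(f_2) = 0$ for general $x$ and general $f_1,f_2 \in H_x$. Then $\cE$ is semistable on a general curve of $M^{(2)}$.
\end{lemma}

\begin{proof}
Since $H_x \times H_x$ is irreducible, the assumption also holds with $f_1$ and $f_2$ exchanged. Glue $f_1$ and $f_2$ at $0$ and choose a one-parameter smoothing with smooth total space. Suppose that $\cE$ is not semistable on the generic fiber, so that it has a line subbundle of degree $\geq 2\mu+1$ there. The saturated extension of this subbundle is a line bundle $\mathcal{L}$ on the total space, and its map to the pullback of $\cE$ vanishes at only finitely many points. The degrees of $\mathcal{L}$ on the two components satisfy $d_1,d_2 \leq t$ and $d_1 + d_2 \geq 2\mu+1 \geq 2t-1$. So we may assume $d_1 = t$ and $d_2 \geq 2\mu+1-t$. The map then vanishes nowhere on the first component, and its image at the node is a line in $F^t(f_1) \cap F^{2\mu+1-t}(f_2)$. This is a contradiction.
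\end{proof}

\begin{lemma} \label{lemm:injective}
Suppose that $M$ is even and that $\cE$ is semistable of slope $\mu$. Suppose that the largest degree $t$ in $\cE|_C$ occurs exactly twice and that $t \geq \mu + \frac{1}{2}$. Then $\theta_t(v)$ is injective for general $v$.
\end{lemma}

\begin{proof}
By semistability $\theta_t \neq 0$, so $\rk \theta_t \geq 2$ by Corollary \ref{coro:even}.(2). If the claim fails, the $\theta_t(v)$ form a linear space of maps of rank $\leq 1$. Such maps have a common kernel or a common image. Since $\theta_t$ is a constant matrix on each curve, we obtain either an invariant line subbundle $K \subset F^t$ of degree $t$ killed by every $\theta_t(v)$, or an invariant line subbundle $I \subset \gr_{t-1}$ of degree $t-1$ containing every image.

In the first case apply Lemma \ref{lemm:rankone} to $K \subset F^t$. Here $\beta$ has rank $\geq 2$, so $\alpha = 0$ and $K$ descends. In the second case apply it to $F^t \subset S$, where $S$ is the preimage of $I$ in $F^{t-1}$. Here $\alpha$ has rank $\geq 2$, so $\beta = 0$ and $S$ descends. The slopes of $K$ and $S$ are $t$ and $t - \frac{1}{3}$, so both cases contradict semistability.
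\end{proof}

\begin{theorem} \label{theo:lowrank}
Let $\cE$ be a stable bundle of rank $r \leq 6$ and let $k$ be a multiple of $L(r)$. Then $\cE$ is semistable on a general curve of $M^{(k)}$.
\end{theorem}

\begin{proof}
The case $r = 1$ is trivial. Suppose that $r$ is $2$, $3$, or $5$. Then $M^{(k)}$ is even and $\cE$ has integral slope on it. By Lemma \ref{lemm:types} the only type to exclude is $(1,0^3,-1)$ for $r=5$. In this case $60$ divides $k$, so the slope is even. The largest degree is then odd and occurs once, contrary to Corollary \ref{coro:even}.(1).

Suppose that $r$ is $4$ or $6$. We replace $M$ by $M^{(k/2)}$ and verify the hypotheses of Lemma \ref{lemm:gluing}. Now $M$ is even, and $d(M)$ is a multiple of $6$ if $r=4$ and of $30$ if $r=6$. There is nothing to check if $\cE|_C$ is semistable. Otherwise we are in one of the three cases below, by Corollary \ref{coro:even}.(4) and the parity of the degree when $r=4$, and by Lemma \ref{lemm:types} when $r=6$. Let $\mu$ be the slope, let $t$ be the largest degree, and let $f_\epsilon$ be an arc in $H_x$ with general initial point $f_0$ and general tangent vector $v$.

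\textbf{Case 1:} type $(1^2,0^2)$. Here $2\mu+1-t = t$. The map $F^t(f_\epsilon) \to \cE_x/F^t(f_0)$ has the form $\epsilon\theta_t(v) + O(\epsilon^2)$. It is injective for small $\epsilon \neq 0$ by Lemma \ref{lemm:injective}, as required.

\textbf{Case 2:} type $(1^2,0^2,(-1)^2)$. Here $2\mu+1-t = t-1$. Applying Lemma \ref{lemm:injective} to $\cE$ and to $\cE^\vee$, we see that $\theta_t(v)$ and $\theta_{t-1}(v)$ are isomorphisms. The map $F^t(f_\epsilon) \to \cE_x/F^{t-1}(f_0)$ has the form $\frac{1}{2}\epsilon^2\theta_{t-1}(v)\theta_t(v) + O(\epsilon^3)$, so it is injective for small $\epsilon \neq 0$.

\textbf{Case 3:} type $(1,0^{r-2},-1)$. Again $2\mu+1-t = t-1$. If the hypothesis of Lemma \ref{lemm:gluing} fails, then the lines $F^t(f)$ for $f \in H_x$ all lie in a hyperplane of $\cE_x$. As $x$ varies their spans define a proper subbundle $\cS \subset \cE$. The largest degree in $\cS|_C$ is $t$ and it occurs once. Let $j \leq t$ be the largest integer for which the map $\theta_j$ of $\cS$ vanishes. Then $F^j$ descends to a subbundle $\cS_0 \subset \cS$. Each of the degrees $j,\ldots,t$ occurs in $\cS_0|_C$, and the intermediate ones occur at least twice by Corollary \ref{coro:even}.(3). Moreover $\rk \cS_0 \leq r-1 \leq 5$, and $\cS_0$ has slope $< \mu$ by stability. The only possibility is that $r = 6$ and
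\begin{equation*}
\cS_0|_C \cong \OO(\mu+1) \oplus \OO(\mu)^2 \oplus \OO(\mu-1)^2.
\end{equation*}
But then $\deg \cS_0 = 5\mu - 1$ is not a multiple of $30$, a contradiction.
\end{proof}

\section{Restricted tangent bundles}

\subsection{Dimensions seven through ten} \label{sect:middle}

In these dimensions we combine the Atiyah sequence with parity.

\begin{proposition} \label{prop:middle}
Suppose that $7 \leq n \leq 10$ and that $M = M_0^{(k)}$, where $M_0$ is a component of $\Rat_{conn}(X)$ and $k$ is a multiple of $L(n)$. Then $T_X$ has the expected splitting on $M$.
\end{proposition}

\begin{proof}
Write $L = L(n)$, so that $L = 420, 840, 2520, 2520$ for $n = 7,8,9,10$. The component $M$ is even and $L$ divides $d(M)$. Also $\deg T_X \geq 2L$, since the curves of $M_0$ have anticanonical degree $\geq 2$. Let $\cE$ be a stable factor of $T_X$, of rank $r$. Its obstruction $\partial[M]$ vanishes by Lemmas \ref{lemm:gluedclass} and \ref{lemm:order}. By Proposition \ref{prop:criterion} and Lemma \ref{lemm:expected} it suffices to prove $H^1(\cA^+|_C) = 0$.

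Suppose not, and take $\cQ$ as in Lemma \ref{lemm:quotient}. Let $q$ be its rank and let $u$ be the number of negative summands of $\cQ|_C$. The degree $-1$ occurs at least twice, so $u \geq 3$. The negative degrees add up to at most $-u-1$. The other $q-u \geq 1$ degrees, in increasing order, are bounded by $0,0,1,1,2,2,\ldots$. Therefore
\begin{equation} \label{eq:count}
L \leq \deg \cQ \leq \phi(q,u) := \tfrac{1}{4}(q-u-1)^2 - u - 1.
\end{equation}
In the range $q > u$ the function $\phi$ increases with $q$ and decreases with $u$. We have
\begin{equation*}
\phi(42,3) < 420, \qquad \phi(56,3) < 840, \qquad \phi(103,3) < 2520.
\end{equation*}
Hence
\begin{equation} \label{eq:qlarge}
q > 42 \text{ if } n=7, \qquad q > 56 \text{ if } n = 8, \qquad q > 103 \text{ if } n = 9,10.
\end{equation}
Since $q \leq n + r^2 - 1$, this leaves only the cases $r = n \in \{7,8,10\}$. So $\cE = T_X$ is stable.

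In these three cases $q \leq 55, 71, 109$, and \eqref{eq:count} gives $\deg \cQ \leq 646, 1118, 2752$. Each bound is less than $2L$, so $\deg \cQ = L$. The saturation of the image of $\fh$ in $\cQ$ has non-negative degree. Dividing by it we obtain a quotient of $T_X$ of some rank $s$ and of degree at most $L$. Since $T_X$ is stable of degree $\geq 2L$, we must have $s < n/2$. Thus
\begin{equation*}
q \leq \rk \fh + s \leq 51, 66, 103 \quad \text{for } n = 7,8,10.
\end{equation*}
By \eqref{eq:qlarge} this excludes $n=10$.

Let $n$ be $7$ or $8$. By Proposition \ref{prop:holonomy} the algebra $\fh_x \subset \mathfrak{sl}_n$ acts completely reducibly. If it is a proper subalgebra then its dimension is at most $(n-1)^2$. Indeed, in the reducible case it lies in a Levi subalgebra, and the irreducible proper subalgebras of largest dimension are $\mathfrak{so}_7$ and $\mathfrak{sp}_8$. This would give $q \leq 39$ for $n=7$ and $q \leq 52$ for $n=8$, contrary to \eqref{eq:qlarge}. So $\fh = \fg$ and $\cA^+ = \cA$.

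We now improve the bound on $u$. Since $H^1(\cA|_C) \neq 0$ we have $H^1(\fg|_C) \neq 0$, so $T_X|_C$ has one of the types in Lemma \ref{lemm:types}. For the type $(2,1^2,0^2,(-1)^2,-2)$ the bundle $\fg|_C$ has $13$ summands of degree $\leq -2$. As $\theta$ takes values in the part of degree $-1$, Lemma \ref{lemm:connecting}.(3) gives $u \geq 13$. For the type $(1^a,0^b,(-1)^a)$ the bundle $\fg|_C$ has $a^2 + 2ab$ negative summands. At a general point the image of $\theta$ is a subspace of $\Hom(\mathbb{C}^a,\mathbb{C}^b) \oplus \Hom(\mathbb{C}^b,\mathbb{C}^a)$. By \eqref{eq:commute} it is isotropic for the symplectic form which pairs $(\alpha,\beta)$ and $(\alpha',\beta')$ to $\operatorname{tr}(\beta\alpha' - \beta'\alpha)$. So $\rk \theta \leq ab$ and $u \geq a^2 + ab = a(n-a)$.

For $n = 8$ we conclude that $u \geq 7$, and $\phi(66,7) = 833 < 840$. For $n=7$ the slope of $T_X$ is even, so $a = 2$ by Corollary \ref{coro:even}.(1). Thus $u \geq 10$, and $\phi(51,10) = 389 < 420$. Both contradict \eqref{eq:count}.
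\end{proof}

\subsection{Slope panels}

From now on $M$ is an arbitrary irreducible component of $\Rat(X)$ and $(Y,N)$ is its Stein model.

\begin{lemma} \label{lemm:stein}
A general curve of $M^{(k)}$ has $\SP = \ESP$ if and only if $T_Y$ has the expected splitting on $N^{(k)}$.
\end{lemma}

\begin{proof}
The definition of $\theta$ does not use the connectedness of fibers, so it makes sense for the tangent bundle on any family of free curves. The map $\psi: Y \to X$ is \'etale along a general curve of $N$ by the proof of \cite[Lemma 6.4]{LR}, and hence along a general curve of $N^{(k)}$ by Lemma \ref{lemm:gluedclass}. Near such a curve, composition with $\psi$ is \'etale on the spaces of maps and identifies the pulled back tangent bundles with their filtrations and connections. So $\theta$ vanishes for $N^{(k)}$ if and only if it vanishes for $M^{(k)}$. For the same reason this happens if and only if it vanishes for the Stein model of $M^{(k)}$. We conclude by Lemma \ref{lemm:gm}.
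\end{proof}

\begin{example} \label{exam:products}
Let $X = \prod \PP^{n_i}$ with $\sum n_i = n$ and let $M$ be the family of multidegree $(1,\ldots,1)$. It lies in $\Rat_{conn}(X)$, and $M^{(k)}$ is the family of multidegree $(k,\ldots,k)$. The tangent bundle is the sum of the pullbacks $T_i$ of the $T_{\PP^{n_i}}$, and $T_i$ has slope $k(n_i+1)/n_i$ on $M^{(k)}$. If every $n_i$ divides $k$, we can map to each factor by a cover of a rational normal curve. On this curve, and so on a general one, every $T_i$ is semistable. Thus the $T_i$ are semistable and $\SP = \ESP$ for these $k$. For any other $k$ one of the slopes is not an integer, so $\SP \neq \ESP$. Altogether $\SP = \ESP$ on $M^{(k)}$ exactly when $\lcm(n_i)$ divides $k$.
\end{example}

We will use the inequality
\begin{equation} \label{eq:growth}
L(n) > \tau(n) \quad \text{for } n \geq 11.
\end{equation}
Indeed $L(11) = 27720 > 11625 = \tau(12)$ and $L(13) = 360360 > 36043 = \tau(16)$, while for $n \geq 17$ we have $L(n) \geq 2^n > \frac{1}{2}(n^2+n)^2$ by \cite{Nair}.

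\begin{proof}[Proof of Theorem \ref{theo:main2}:]
By \eqref{eq:growth} it suffices to prove (2). Since $[N]$ is a multiple of $k$ in every $\pi_2(Y^\circ)$, the number $d(N)$ is a multiple of $k$ and so exceeds $\tau(n)$. For the same reason $\partial_{T_Y}[N] = 0$ by Lemma \ref{lemm:order}. Now apply Theorem \ref{theo:threshold} to $T_Y$ and use Lemma \ref{lemm:stein}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main1}:]
If some $m \leq n$ does not divide $k$, then (1) fails for $\PP^m \times (\PP^1)^{n-m}$ by Example \ref{exam:products}. Conversely suppose that $L(n)$ divides $k$. By Lemma \ref{lemm:stein} we must show that $T_Y$ has the expected splitting on $N^{(k)}$. For $n \leq 6$ this follows from Theorem \ref{theo:lowrank} and Lemma \ref{lemm:expected}. For $7 \leq n \leq 10$ it is Proposition \ref{prop:middle}. For $n \geq 11$ it follows from Theorem \ref{theo:main2}.(1) applied to $Y$, since $N^{(k)}$ is $k$-divisible by Lemma \ref{lemm:gluedclass}.
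\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main3}:]
Let $p$ be the order of $\partial_{T_Y}[N]$. By Lemma \ref{lemm:gluedclass} we have $d(N^{(k)}) = kd$, and $\partial_{T_Y}[N^{(k)}]$ vanishes exactly when $p$ divides $k$. So (1) follows from Theorem \ref{theo:threshold} and Lemma \ref{lemm:stein}, and (2) is Lemma \ref{lemm:order}. For the last claim take the $n_i$ in Example \ref{exam:products} to be the cycle lengths of the permutation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:rankone}:]
All curve classes are proportional, so $\partial_{T_X}$ does not depend on the component. By Remark \ref{rema:homology} its source is $H_2(X,\ZZ)$. Let $\Lambda$ be its kernel and apply Lemma \ref{lemm:order} and Theorem \ref{theo:threshold}.
\end{proof}

\subsection{Divisible components in large dimension}

We construct the examples for Theorem \ref{theo:counterexample} on moduli spaces of plane curves. The rational curves we use are similar in spirit to the Hecke curves on moduli spaces of vector bundles \cite{NR}.

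\begin{proof}[Proof of Theorem \ref{theo:counterexample}:]
After replacing $k$ by a multiple we may assume that $6$ divides $k$. Set $m = k+2$ and let $V$ be the space of forms of degree $m$ in $x,y,z$. Let $V^\circ \subset V$ be the open set of forms defining GIT stable curves with trivial stabilizer in $\PGL_3$, and let $P^\circ \subset \PP(V)$ be its image. The complement of $V^\circ$ has codimension $\geq 2$, since smooth curves with automorphisms have codimension $\geq 2$ and a general singular curve has one node, is stable, and has no automorphisms. The quotient $P^\circ \to X^\circ$ is a principal $\PGL_3$-bundle over a smooth quasi-projective variety. Let $X$ be a smooth projective compactification of $X^\circ$. Since $3$ does not divide $m$, some twist $\mathbb{C}^3 \otimes \OO(j)$ is $\PGL_3$-equivariant on $P^\circ$. It descends to $X^\circ$, and we extend it to a torsion-free sheaf $\cE$ on $X$.

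\emph{The curves.} On $\PP^1$ set $W = \OO(1) \oplus \OO \oplus \OO(-1)$, with dual coordinates $x,y,z$, and $\cV = \Sym^m(W^\vee) \otimes \OO(k)$. The monomial $x^ay^bz^c$ spans a summand $\OO(b+2c-2)$ of $\cV$. So the global sections generate the subbundle whose fiber $V'$ is spanned by the monomials other than $x^m$ and $x^{m-1}y$. These are the forms whose restriction to the line $z=0$ vanishes twice at $[1:0:0]$.

Letting the point and line vary, we get a homogeneous vector bundle with fiber $V'$ over the flag variety. Its total space has dimension $\dim V + 1$ and maps onto $V$. The fiber over a reduced form is a curve, and the non-reduced forms have codimension $\geq 4$. It follows that $V' \setminus V^\circ$ has codimension $\geq 2$ in $V'$. So a general section $\sigma$ of $\cV$ takes all of its values in $V^\circ$ and defines a map $f: \PP^1 \to X^\circ$. The bundle $f^*\cE$ is a twist of $W$, and the infinitesimal action on $\sigma$ gives an exact sequence
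\begin{equation*}
0 \to \End(W) \to \cV \to f^*T_X \to 0.
\end{equation*}
By generic smoothness $V' + \mathfrak{gl}_3 \cdot g = V$ for a general $g \in V'$. Thus $f^*T_X$ is generically generated by its sections and $f$ is free.

The spaces $H^1(\End W)$ and $H^1(\cV)$ are one-dimensional, and come from the summands $\OO(-2)$ spanned by $x\partial_z$ and $x^m$. The map between them is multiplication by the coefficient of $x^{m-1}z$ in $\sigma$, which is a nonzero constant. So $H^0(\cV) \to H^0(f^*T_X)$ is surjective, and our maps are dense in a component $M$ of $\Rat(X)$.

The map $\sigma \mapsto f(0)$ is a linear surjection onto $V'$ followed by $V' \cap V^\circ \to X^\circ$. The fiber of the latter over a smooth plane curve $\Gamma$ is dominated by a principal bundle, under a Borel subgroup of $\operatorname{GL}_3$, over the curve of flags tangent to $\Gamma$. It is therefore irreducible, and $M$ lies in $\Rat_{conn}(X)$.

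\emph{Divisibility and semistability.} Since $W$ is topologically trivial, $\sigma$ gives a continuous lift $S^2 \to P^\circ$ of $f$ which has degree $k$ in $\PP(V)$. Let $U \subset X^\circ$ be any admissible open set and let $\widetilde{U} \subset P^\circ$ be its preimage. For general $\sigma$ the lift lies in $\widetilde{U}$. A sphere of nonzero degree meets every hypersurface, so $\PP(V) \setminus \widetilde{U}$ has codimension $\geq 2$. Thus $\widetilde{U}$ contains a general line $\ell$, which generates $\pi_2(\widetilde{U}) = \ZZ$. It follows that $[M] = k[\ell]$ in $\pi_2(U)$, and $M$ is $k$-divisible. It also follows that the degree on $C$ of any subbundle of $\cE|_U$ is $k$ times its degree on $\ell$. Since $\cE|_\ell \cong \OO(j)^3$, the sheaf $\cE$ is semistable.
\end{proof}

\begin{remark} \label{rema:notglued}
The component just constructed is not even, by Corollary \ref{coro:even}.(4). So it is $k$-divisible without having the form $M_0^{(k)}$ for any component $M_0$ of $\Rat_{conn}(X)$.
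\end{remark}

\begin{thebibliography}{GKP16}

\bibitem[Ati57]{Atiyah}
M.~F. Atiyah, \emph{Complex analytic connections in fibre bundles}, Trans. Amer. Math. Soc. \textbf{85} (1957), 181--207.

\bibitem[BK08]{BK}
V.~Balaji and J.~Koll\'ar, \emph{Holonomy groups of stable vector bundles}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 183--211.

\bibitem[Bou89]{Bourbaki}
N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 1--3}, Springer, 1989.

\bibitem[CL26]{CelaLian}
A.~Cela and C.~Lian, \emph{Interpolation for rational curves with secants}, arXiv:2607.01432.

\bibitem[GKP16]{GKP}
D.~Greb, S.~Kebekus, and T.~Peternell, \emph{Movable curves and semistable sheaves}, Int. Math. Res. Not. IMRN (2016), no.~2, 536--570.

\bibitem[GM75]{GM}
H.~Grauert and G.~M\"ulich, \emph{Vektorb\"undel vom Rang 2 \"uber dem $n$-dimensionalen komplex-projektiven Raum}, Manuscripta Math. \textbf{16} (1975), 75--100.

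\bibitem[Gro57]{Grothendieck}
A.~Grothendieck, \emph{Sur la classification des fibr\'es holomorphes sur la sph\`ere de Riemann}, Amer. J. Math. \textbf{79} (1957), 121--138.

\bibitem[Iye26]{Iyer}
J.~N.~N. Iyer, \emph{Rationality of Kontsevich moduli of stable maps, and their Galois descents}, arXiv:2610.15487.

\bibitem[Kol96]{Kollar}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[LL24]{LL}
A.~Landesman and D.~Litt, \emph{Geometric local systems on very general curves and isomonodromy}, J. Amer. Math. Soc. \textbf{37} (2024), 683--729.

\bibitem[LR21]{LR}
B.~Lehmann and E.~Riedl, \emph{Restricted tangent bundles for general free rational curves}, arXiv preprint, April 2021.

\bibitem[Man20]{Mandal}
S.~Mandal, \emph{On the loci of morphisms from $\PP^1$ to $G(r,n)$ with fixed splitting type of the restricted universal sub-bundle or quotient bundle}, preprint, 2020.

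\bibitem[Mio25]{Mioranci}
L.~Mioranci, \emph{Restricted tangent bundle of rational curves on projective hypersurfaces}, arXiv:2507.13927.

\bibitem[Miy87]{Miyaoka}
Y.~Miyaoka, \emph{Deformations of a morphism along a foliation and applications}, Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math. \textbf{46}, Amer. Math. Soc., 1987, 245--268.

\bibitem[Nai82]{Nair}
M.~Nair, \emph{On Chebyshev-type inequalities for primes}, Amer. Math. Monthly \textbf{89} (1982), 126--129.

\bibitem[NR78]{NR}
M.~S. Narasimhan and S.~Ramanan, \emph{Geometry of Hecke cycles I}, C.~P. Ramanujam: a tribute, Springer, 1978, 291--345.

\bibitem[PRT20]{PRT}
A.~Patel, E.~Riedl, and D.~Tseng, \emph{Moduli of linear slices of high degree hypersurfaces}, arXiv preprint, 2020.

\bibitem[Ram90]{Ramella}
L.~Ramella, \emph{La stratification du sch\'ema de Hilbert des courbes rationnelles de $\PP^n$ par le fibr\'e tangent restreint}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{311} (1990), 181--184.

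\bibitem[Ran22]{Ran}
Z.~Ran, \emph{Interpolation of curves on Fano hypersurfaces}, arXiv:2201.09793.

\bibitem[RC00]{RC}
Z.~Ran and H.~Clemens, \emph{A new method in Fano geometry}, arXiv:math/0001120.

\end{thebibliography}

\end{document}
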